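# Sharper inference of optimal work from a three-halves prior

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that, for two identical finite reservoirs, the prior $(C/T)^{3/2}$ infers the optimal work through seventh order in the temperature difference, and that no other prior passes third order at all temperatures. We extend the seventh-order result to any number of unequal reservoirs, and prove error bounds far from equilibrium for quantum gases and spins.

In Bayesian inference, an unknown quantity is described by a prior distribution and estimated by an average over it [1,2]. It is seldom possible to say which of two reasonable priors is the better. Aneja and Johal [3] found a thermodynamic setting in which this can be tested. A reversible engine runs between a finite source and sink, the final temperature of the sink is replaced by its prior mean, and the resulting work is compared with the optimal work. For heat capacities $C\propto T^\omega$, they obtained agreement through third order in the Carnot efficiency $\eta_C$, and their plots showed good agreement far from equilibrium.

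Their prior was later identified as $C/T$, which is uniform in entropy, and was applied to spins [5]. Averaging the estimates of two observers improves the inferred efficiency [4,5]. For two power-law reservoirs of unequal size, a weighted average gives the final temperature through third order [6]. Priors with a free exponent were examined for a quantum engine in [7]. To our knowledge, these works neither optimise over all priors nor bound the error of the inferred work far from equilibrium.

In this paper we do both. Let $W_o$ be the optimal work, $W_p$ the estimate from the prior of [3,5], and $W_*$ the estimate from

$$
P_*(T)\propto\left(\frac{C(T)}{T}\right)^{3/2}. \tag{1}
$$

We prove the following, where (i)–(iii) concern two identical reservoirs.

(i) For every medium, $W_o-W_*=O(\eta_C^8)$. Any other prior leaves an error of order $\eta_C^4$ at some temperature. The estimate $W_*$ is exact for the classical and Fermi gases.

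(ii) If $\sqrt{T/C}$ is convex in $T$, then $W_*\ge\frac{80}{81}W_o$ for all initial temperatures.

(iii) If $C\propto T^\omega$ with $\omega>1$, which includes the Bose gas and black body radiation, then for all initial temperatures

$$
W_o-W_*<\min\left\{\frac{W_o}{1024},\ \frac{W_o-W_p}{5}\right\}. \tag{2}
$$

For $1/2\le\omega<1$ we still have $W_*>W_p$.

(iv) An explicit prior gives an eighth-order error for any number of reservoirs with arbitrary, unequal heat capacities.

To set up the problem, take two identical reservoirs with a smooth positive heat capacity, initially at $T_+>T_-$, and write $\theta=T_-/T_+=1-\eta_C$. Define

$$
c=\frac{C}{T}=\frac{dS}{dT},\qquad w=\frac1c,\qquad S_c=\frac{S_++S_-}{2},\qquad h=\frac{S_+-S_-}{2}.
$$

Since entropy is conserved, the sink ends with entropy $S_c+x$ and the source with $S_c-x$. The work extracted is

$$
W(x)=\ell(h)-\ell(x),\qquad \ell(x)=U(S_c+x)+U(S_c-x)-2U(S_c), \tag{3}
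$$

where $U$ is the internal energy. The function $\ell$ is even and strictly convex. Hence $W\ge0$ precisely for $|x|\le h$, and the optimum $W_o=\ell(h)$ is reached at $x=0$, where both reservoirs have the temperature $T_c$.

By a prior we mean a smooth positive function $p(T)$, fixed once for the medium and then normalised on $[T_-,T_+]$. Its mean $\overline T$ defines $\delta=S(\overline T)-S_c$. The estimated work is $\overline W=W(\delta)$, so that

$$
W_o-\overline W=\ell(\delta). \tag{4}
$$

The subscripts $p$, $u$ and $*$ refer to the priors $c$, $1$ and $c^{3/2}$. By symmetry, $T_c$ is the median of the first of these [5]. Our concern, as in [3], is the mean, which remains usable when unequal reservoirs destroy this symmetry.

We begin near equilibrium, where $h=C\eta_C/2+O(\eta_C^2)$. Regard $T$ as a function of $x$, with primes for $x$-derivatives, so that $T'=w$. The prior has density $\pi=pw$ in $x$. Expanding about $x=0$,

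$$
\overline T-T_c=\frac{\int_{-h}^h(T-T_c)\,\pi\,dx}{\int_{-h}^h\pi\,dx}=\frac{h^2}{3}\left(T'\frac{\pi'}{\pi}+\frac{T''}{2}\right)+O(h^4).
$$

Thus $\delta=\frac{h^2}{3}[\ln(pw^{3/2})]'+O(h^4)$. As $\ell(x)=wx^2+O(x^4)$, we get

$$
W_o-\overline W=\frac{w}{9}\left\{[\ln(pw^{3/2})]'\right\}^2h^4+O(h^6). \tag{5}
$$

The coefficients are evaluated at $T_c$, and the remainders are locally uniform in $T_c$. The fourth-order term vanishes for every $T_c$ if and only if $p\propto w^{-3/2}$, which is Eq. (1). Selecting a prior by cancelling such a term is analogous to the construction of moment matching priors in statistics [8].

To find the remaining error, put $\phi=w^{-1/2}$ and $\psi=(T-T_c)\phi$. Then

$$
T_*-T_c=\frac{\int_{-h}^h\psi\,dx}{\int_{-h}^h\phi\,dx}. \tag{6}
$$

Since $\phi\psi'-\psi\phi'=1$, both functions solve the same equation $y''=-qy$. Using $d/dx=w\,d/dT$, and subscripts for $T$-derivatives,

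$$
q=-\frac{\phi''}{\phi}=w^{3/2}(\sqrt w)_{TT}=\frac{ww_{TT}}{2}-\frac{w_T^2}{4},\qquad q'=\frac{w^2w_{TTT}}{2}. \tag{7}
$$

At $x=0$ we have $\psi=\psi''=0$, $\psi'=\sqrt w$ and $\psi''''=-2q'\sqrt w$. Equation (6) then gives $\delta_*=-q'h^4/60+O(h^6)$, and so

$$
W_o-W_*=\frac{w^5\,w_{TTT}^2}{14400}\,h^8+O(h^{10}). \tag{8}
$$

By Eqs. (5) and (8), no prior can improve on this order throughout an interval where $w_{TTT}\ne0$. For $C\propto T^\omega$, the leading relative errors are

$$
1-\frac{W_p}{W_o}\simeq\frac{(1-\omega)^2}{144}\,\eta_C^2,\qquad 1-\frac{W_*}{W_o}\simeq\frac{\omega^2(1-\omega^2)^2}{921600}\,\eta_C^6 .
$$

If $w_{TTT}$ vanishes identically, then $q$ is constant, $\psi$ is odd, and Eq. (6) gives $T_*=T_c$ exactly. Hence some prior is exact for all $T_\pm$ if and only if $T/C$ is a polynomial of degree at most two. This classification is known in another language, as the solution of the equality problem for Cauchy and quasi-arithmetic means [9,10]. It includes the ideal Fermi gas, and also the classical gas, for which $T_*=\sqrt{T_+T_-}$ and the Curzon–Ahlborn efficiency is inferred exactly. This establishes (i).

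Far from equilibrium an expansion is of no help, and we use geometry instead. Consider the plane region

$$
K=\left\{(X,Y):\ X>0,\quad T_-\le Y/X\le T_+,\quad X\sqrt{w(Y/X)}\le1\right\}. \tag{9}
$$

This is the ratio-of-uniforms region of the density $c$, used in random number generation [11,12]. With $Y=TX$, the area element is $X\,dX\,dT$ and $0<X\le\sqrt{c(T)}$. The area between two rays from the origin is therefore half the corresponding entropy difference. Also,

$$
\int_KX\,dX\,dY=\frac13\int_{T_-}^{T_+}c^{3/2}\,dT,\qquad \int_KY\,dX\,dY=\frac13\int_{T_-}^{T_+}Tc^{3/2}\,dT .
$$

So the ray of slope $T_c$ bisects $K$, while the ray of slope $T_*$ passes through its centroid.

This picture also relates our prior to the original one. For a point distributed uniformly in $K$, the slope $Y/X$ has exactly the prior of [3,5], and

$$
T_p=\langle Y/X\rangle,\qquad T_*=\langle Y\rangle/\langle X\rangle .
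$$

Although $P_*$ does not in general obey the exchange rule $P(T_1)|dT_1|=P(T_2)|dT_2|$ of [3], both estimates thus come from the same state of ignorance.

Now suppose that $\sqrt w$ is convex on $[T_-,T_+]$. Then $X\sqrt{w(Y/X)}$ is jointly convex in $X$ and $Y$, so $K$ is convex. Winternitz's theorem states that every line through the centroid of a plane convex body leaves at least $4/9$ of the area on each side [13]. It gives

$$
\frac49\le\frac{S(T_*)-S_-}{S_+-S_-}\le\frac59,\qquad\text{that is,}\qquad|\delta_*|\le\frac h9. \tag{10}
$$

By Eq. (7), $\phi$ is concave in $x$, so $U''=\phi^{-2}$ is convex. Hence $\ell''(x)=U''(S_c+x)+U''(S_c-x)$ is nondecreasing for $x\ge0$, and

$$
\frac{\ell(x)}{x^2}=\int_0^1(1-t)\,\ell''(tx)\,dt\quad\text{is nondecreasing in }|x|. \tag{11}
$$

Combining Eqs. (4), (10) and (11), we obtain (ii):

$$
1-\frac{W_*}{W_o}\le\left(\frac{\delta_*}{h}\right)^2\le\frac1{81}. \tag{12}
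$$

The constant in Eq. (10) is the best possible in this class. A line through the centroid of a triangle, parallel to one side, cuts off exactly $4/9$ of the area. Take a point where this line meets the boundary, and move it slightly outward to form a convex quadrilateral. With this point as origin, a linear map takes the angle there to the wedge $T_-\le Y/X\le T_+$, preserving centroids and area ratios. The image is the region $K$ of a piecewise linear convex $\sqrt w$, which can be approximated uniformly by smooth convex functions.

The convexity condition holds for $C\propto T^\omega$ with $|\omega|\ge1$. It also holds at every temperature for the spin-1/2 reservoirs of [5]. With level spacing $2\epsilon$ and $k_B=1$, these have $\sqrt w\propto T^{3/2}\cosh(\epsilon/T)$, a positive combination of the convex functions $T^{3/2},T^{-1/2},T^{-5/2},\dots$

For the power laws of [3] we can say more. Let $\omega>0$ and $k=1/\omega$, and choose units so that $T=S^k$ and $S_\pm=e^{\pm z}$. Then $\int_{S_-}^{S_+}S^{t-1}dS=2\sinh(tz)/t$, whose logarithmic derivative in $t$ is

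$$
F(t)=z\coth(tz)-\frac1t .
$$

Write $F[t_1,t_2]$ for the average of $F$ over $[t_1,t_2]$. The prior $P_*$ has density proportional to $S^{(1-k)/2}$ in $S$. The entropies at the estimated and optimal temperatures then take Stolarsky's form [14]:

$$
\begin{aligned}
\ln S_*&=F\left[\tfrac{3-k}{2},\tfrac{3+k}{2}\right], & \ln S_p&=F[1,1+k],\\
\ln S_u&=F[k,2k], & \ln S_c&=F[1,2].
\end{aligned} \tag{13}
$$

We need two properties of $F$ for $t>0$. First, $t^2F'(t)=1-(tz/\sinh tz)^2$ increases from $0$ to $1$. Second, $F'$ decreases, which is Lazarević's inequality $\sinh^3y>y^3\cosh y$ for $y>0$ [15].

Since $F$ increases, $S_u<S_p<S_c$ for $k<1$, and the order is reversed for $k>1$. Thus $W_u<W_p$ whenever $\omega\neq1$, which proves the ordering seen in the plots of [3].

Next put $a=\ln(S_*/S_c)$ and $b=\ln(S_c/S_p)$. Both vanish at $k=1$. Differentiating Eq. (13) in $k$ gives $a=\int_k^1A(r)\,dr$ and $b=\int_k^1B(r)\,dr$, where

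$$
A(r)=\int_0^{1/2}v\left[F'(\tfrac32-rv)-F'(\tfrac32+rv)\right]dv,\qquad B(r)=\int_0^1vF'(1+rv)\,dv .
$$

Let $g=\frac94F'(\frac32)$, so that $0<g<1$. The two properties give $\frac49g\le F'(t)\le g/t^2$ for $t\le\frac32$, and $F'(t)\ge g/t^2$ for $t\ge\frac32$. For $0<r\le2$ it follows that $0<A\le g\alpha$ and $B\ge g\beta$, with

$$
\begin{aligned}
\alpha(r)&=\int_0^{1/2}v\left[(\tfrac32-rv)^{-2}-(\tfrac32+rv)^{-2}\right]dv,\\
\beta(r)&=\int_0^1v\,\min\{\tfrac49,(1+rv)^{-2}\}\,dv .
\end{aligned}
$$

Here $\alpha$ is increasing, $\beta$ is nonincreasing, and neither depends on $z$. Elementary integration gives

$$
\alpha(1)=\tfrac34-\ln2<0.057,\qquad\beta(1)=\ln\tfrac43-\tfrac19>0.176,\qquad\int_0^1\alpha=\ln2-\tfrac23, \tag{14}
$$

$$
\int_1^2\alpha=\tfrac12\ln5-\ln2<0.112,\qquad\int_1^2\beta=\tfrac32\ln2-\ln3+\tfrac7{36}>0.135. \tag{15}
$$

Take $\omega>1$, so that $k<1$. Equation (14) shows that $0<a<b/3$. Since $F'(t)<t^{-2}$, we also have $b\le F[1,2]-F(1)\le1-\ln2<1/3$. With $\lambda=e^{b/3}$,

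$$
\left|\frac{\delta_*}{\delta_p}\right|=\frac{e^a-1}{1-e^{-b}}<\frac{\lambda^3}{1+\lambda+\lambda^2}\le\frac{\lambda^2}{3}<\frac{e^{2/9}}{3}<\frac1{\sqrt5}.
$$

By Eq. (11), $\ell(\delta_*)<\ell(\delta_p)/5$, which is the second bound in Eq. (2).

For the first bound, note that $a\le g(\ln2-\frac23)$. As $S_c=\cosh z$ and $h=\sinh z$, convexity of the exponential gives

$$
\frac{\delta_*}{h}=(e^a-1)\coth z\le(2e^{-2/3}-1)\,g\coth z .
$$

If $z\ge4/3$, then $g\coth z<\coth(4/3)<1.15$. If $z\le4/3$, the inequality $\sinh y\le ye^{y^2/6}$ gives

$$
g\le1-e^{-3z^2/4}\le1-e^{-z}\le\tanh z .
$$

In either case $\delta_*/h<1.15\times0.0269<1/32$, and Eq. (12) completes the proof of Eq. (2).

For $1/2\le\omega<1$ we have $1<k\le2$, and $a,b$ are negative. The function $\beta-\alpha$ decreases, and by Eq. (15) its integral over $[1,2]$ is positive. So is its integral over $[1,k]$, and therefore $|a|<|b|$. Then

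$$
|\delta_*|=S_c(1-e^{-|a|})<S_c(e^{|b|}-1)=|\delta_p|,
$$

so $W_*>W_p$. This establishes (iii).

The table illustrates the gain with closed-form cases. The gases and radiation have $T_+=1$, and the spins have $T_-=1$.

| Medium | $\theta$ | $T_c$ | $T_p$ | $T_*$ | $1-W_p/W_o$ | $1-W_*/W_o$ |
|---|---|---|---|---|---|---|
| Classical gas | $10^{-3}$ | $\sqrt\theta$ | $(\theta-1)/\ln\theta$ | $\sqrt\theta$ | $0.094$ | $0$ |
| Fermi gas, $\omega=1$ | $\to0$ | $1/2$ | $1/2$ | $1/2$ | $0$ | $0$ |
| Bose gas, $\omega=3/2$ | $\to0$ | $2^{-2/3}$ | $3/5$ | $7/11$ | $0.0047$ | $0.00022$ |
| Radiation, $\omega=3$ | $\to0$ | $2^{-1/3}$ | $3/4$ | $4/5$ | $0.021$ | $0.00049$ |
| Hot spins, $\omega=-2$ | $\to0$ | $\sqrt2$ | $2$ | $7/5$ | $0.116$ | $0.00018$ |

The last row shows that the original prior does not satisfy the bound (ii).

We turn to the efficiency $\eta(x)=W(x)/Q(x)$, where $Q(x)=U(S_+)-U(S_c-x)$ is the input heat. It can be written as

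$$
\eta(x)=1-\frac{\int_0^1T(-h+t(x+h))\,dt}{\int_0^1T(h-t(x+h))\,dt},
$$

which is smooth in $x$ and $h$, including at $h=0$. The estimate $\eta(\delta)$ therefore differs from $\eta_o=\eta(0)$ by $O(\delta)$. The two-observer average of [4,5], $\frac12[\eta(\delta)+\eta(-\delta)]$, differs from it by $O(\delta^2)$. These errors are $O(\eta_C^2)$ and $O(\eta_C^4)$ for the original prior. For $P_*$ they are $O(\eta_C^4)$ and $O(\eta_C^8)$.

There is also a bound at all temperatures. Since $Q$ is increasing and concave with $Q(-h)=0$, the ratio $Q(\delta)/Q(0)$ lies between $1$ and $1+\delta/h$. When $\sqrt w$ is convex, Eq. (12) then gives

$$
1-\frac{|\delta_*|}{h}\le\frac{\eta_*}{\eta_o}\le\left(1-\frac{|\delta_*|}{h}\right)^{-1}.
$$

Thus $8/9\le\eta_*/\eta_o\le9/8$, which sharpens to $31/32<\eta_*/\eta_o<32/31$ for power laws with $\omega\ge1$.

Finally, consider $N\ge2$ reservoirs, an extension proposed in [5]. Each has its own smooth positive $c_i=C_i/T$, and the initial temperatures lie within $\Delta T$ of the common final temperature $T_c$. Put $x_i=S_i-S_i(T_c)$, so that $\sum_ix_i=0$ and

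$$
W=W_o-f(x),\qquad f(x)=\sum_i\frac{x_i^2}{2c_i}+O(|x|^3),\qquad W_o=O(\Delta T^2).
$$

The range of the prior is the part $D$ of this hyperplane on which $W\ge0$. To estimate $T_j$, we assign on $D$ the density

$$
\pi_j\propto\left[\frac{\sum_ic_i(T_i)}{\prod_{i\ne j}c_i(T_i)}\right]^{1/2} \tag{16}
$$

with respect to volume in the entropies. Neither $D$ nor $\pi_j$ requires knowledge of $T_c$. For two identical reservoirs, Eq. (16) is Eq. (1) times a factor symmetric in $T_1$ and $T_2$. If one of two reservoirs is infinite, the density for the other is uniform in entropy, which is known to be exact in that limit [6].

We compute $\langle T_j\rangle$ for an arbitrary smooth positive density $\pi$. Below, the $c_i$, their temperature derivatives $\dot c_i$, and $\Gamma=\sum_ic_i$ are evaluated at $T_c$. By the Morse lemma, there are smooth coordinates $y\in\mathbb R^{N-1}$ near $x=0$ in which $f=|y|^2/2$. For small $W_o$, the set $D$ is then a ball, over which odd Taylor terms integrate to zero. In particular, a smooth function that is $O(|x|^3)$ has average $O(W_o^2)$.

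To leading order, $W$ and each squared coordinate average to $\sigma=2W_o/(N+1)$. The second moments of $x$ are therefore $\sigma$ times the inverse Hessian of $f$ on the hyperplane, whose diagonal entries are $c_i-c_i^2/\Gamma$. Hence

$$
\langle(T_i-T_c)^2\rangle=\sigma\left(\frac1{c_i}-\frac1\Gamma\right)+O(W_o^2). \tag{17}
$$

Let $\partial_i=\partial/\partial S_i$. The derivative $\partial_i-\partial_j$ is tangent to the hyperplane and takes $W$ to $T_j-T_i$. As $W$ vanishes on the boundary of $D$, integration by parts gives

$$
\langle T_i-T_j\rangle=\langle W(\partial_i-\partial_j)\ln\pi\rangle=\sigma\,(\partial_i-\partial_j)\ln\pi\big|_{x=0}+O(W_o^2). \tag{18}
$$

Now average the constraint $\sum_ix_i=0$, using $x_i=c_i(T_i-T_c)+\frac12\dot c_i(T_i-T_c)^2+O(|x|^3)$. Equations (17) and (18) yield

$$
\langle T_j\rangle-T_c=-\frac\sigma\Gamma\left[\Lambda+\sum_ic_i(\partial_i-\partial_j)\ln\pi\big|_{x=0}\right]+O(W_o^2), \tag{19}
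$$

where $\Lambda=\frac12\sum_i\dot c_i(1/c_i-1/\Gamma)$. For the prior uniform in entropy, the bracket is $\Lambda$, which is nonzero in general. For Eq. (16), direct differentiation with $c_i\partial_i=\partial/\partial T_i$ gives

$$
\sum_ic_i\,\partial_i\ln\pi_j=-\Lambda+\frac{\dot c_j}{2c_j},\qquad\Gamma\,\partial_j\ln\pi_j=\frac{\dot c_j}{2c_j}.
$$

The bracket vanishes, and so $\langle T_j\rangle=T_c+O(\Delta T^4)$. Assign this temperature to all reservoirs but one, and fix the last by entropy conservation. The estimated state has $x=O(\Delta T^4)$, and

$$
W_o-\overline W=O(\Delta T^8), \tag{20}
$$

which is (iv).

The weighted average of [6] can be applied on top of this. It amounts to averaging the temperatures of the estimated state with weights $c_i$, which for a single substance are the relative sizes. Since $\sum_ic_i(T_i-T_c)=O(|x|^2)$, this step squares the error in temperature. It turns the $O(\Delta T^2)$ error of the original prior into $O(\Delta T^4)$, and the $O(\Delta T^4)$ error of Eq. (16) into $O(\Delta T^8)$.

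In conclusion, the estimates are sensitive to the prior even near equilibrium, once the fourth order is examined, and this singles out the three-halves prior. It is exact for two of the four media of [3], and recovers more than $99.9\%$ of the optimal work for the other two at every temperature ratio.

The improvement has limits. For $0<\omega<1/2$ we have proved it only near equilibrium. For $0<\omega\le1/3$ it fails as $\theta\to0$, because $P_*$ accumulates at $T_-$ and $W_*/W_o\to0$. Since both estimates are lower bounds on $W_o$, one may always keep the larger of $W_p$ and $W_*$. The constant $80/81$ is not claimed to be optimal, and Eq. (20) is an asymptotic statement at fixed $N$. Is there a convex body whose centroid controls the unequal case far from equilibrium, as $K$ does for two identical reservoirs?
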